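\documentclass{amsart}
\usepackage{amssymb}
\usepackage[headings]{fullpage}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{notation}[equation]{Notation}

\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\fm}{\mathfrak m}
\newcommand{\minus}{\smallsetminus}

\title{A Short Proof of the Extension Theorem for Embeddings of Hilbert Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Caviglia and Kummini proved that an embedding of the poset of Hilbert
functions of a standard graded algebra $R$ extends to $R[z]/(z^t)$, provided
that $z$-stable ideals attain all the Hilbert functions of the larger ring.
We give a short proof, which puts one total order on a basis of $R$ and then
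counts. Their restriction inequality follows from the same count. We also
prove their theorem of Clements--Lindstr\"om type without assuming that $R$
is defined by monomials.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a standard graded algebra over a field $\Bbbk$, and let $\cH_R$
be the set of Hilbert functions $H_I\colon d\mapsto\dim_\Bbbk I_d$ of its
homogeneous ideals, ordered pointwise. One says that $\cH_R$ \emph{admits an
embedding} if it is possible to choose, for each $H\in\cH_R$, a homogeneous
ideal $\epsilon(H)$ with Hilbert function $H$, so that $H\le H'$ implies
$\epsilon(H)\subseteq\epsilon(H')$. Lex-segment ideals provide such a choice
in polynomial rings, by a theorem of F.~Macaulay~\cite{Mac}, and in the rings
$\Bbbk[x_1,\dots,x_n]/(x_1^{e_1},\dots,x_n^{e_n})$ with
$e_1\le\dots\le e_n\le\infty$, by a theorem of G.~Clements and
B.~Lindstr\"om~\cite{CL}. For quotients by monomial ideals, this property of
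lex-segment ideals survives the adjunction of a variable; see
D.~Shakin~\cite{Sha} and J.~Mermin and I.~Peeva~\cite{MP}.

G.~Caviglia and M.~Kummini introduced embeddings in~\cite{CK}. Their main
result, \cite[Theorem~3.3]{CK}, extends an arbitrary embedding from $R$ to
$S=R[z]/(z^t)$ under a stability hypothesis; it is
Theorem~\ref{thm:main} below. Their proof singles out certain subspaces of
$S_d$, called segments. These are shown to exist by minimizing a sequence of
partial dimensions and applying an exchange argument. One then needs that
segments are nested, that $S_1$ times a segment is a segment, and that
segments have minimal growth. The theorem is quoted from~\cite{CK}
in~\cite{CK2} and~\cite{CS}. The most recent treatment of the argument that
we know is the proof of the Clements--Lindstr\"om theorem by Caviglia,
A.~De~Stefani and E.~Sbarra~\cite[Section~2]{CDS}, which also uses segments
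and the exchange argument.

Here we write the embedding down at the outset, so that there is no
minimization, no exchange argument and no computation of growth. We totally
order a homogeneous basis of $R$, all degrees together. Setting $z=1$
identifies $S_d$ with the sum of the $R_k$ for $d-t<k\le d$, and we let $J_d$
be spanned by the first $H(d)$ basis elements in this range. The ranges for
$d$ and $d+1$ carry the same order on their overlap. Therefore the inclusion
$zJ_d\subseteq J_{d+1}$ is a comparison of two numbers, which is made
in~\eqref{eq:count}. That $J$ is an ideal follows formally.

Several ingredients come from earlier work. Lemma~\ref{lem:flags} is one
direction of \cite[Proposition~2.4]{CK}, with a condensed proof. The rule in
Definition~\ref{def:order} is essentially that of
\cite[Definition~3.11]{CK} with $z=1$; there it is given for monomial and
semigroup rings, after the theorem has been proved, and is justified by means
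of segments. The idea of Lemma~\ref{lem:cross} is close to the one used to
compare two segments in \cite[Lemma~3.9]{CK}, and deducing Macaulay's theorem
from a restriction inequality goes back to M.~Green~\cite{Gre}. The
simplification lies in checking directly that the rule is a total order, and
in counting on the overlap.

The proof of Theorem~\ref{thm:main} occupies Section~\ref{sec:gen} and the
first part of Section~\ref{sec:ext}, and it quotes no outside result. The
rest of Section~\ref{sec:ext} draws consequences. Section~\ref{sec:stab},
which is not needed for Theorem~\ref{thm:main}, verifies the stability
hypothesis for a class of rings containing those to which it is applied
in~\cite{CK}.

\subsection*{Notation and terminology}
The field $\Bbbk$ is arbitrary, all ideals are homogeneous, and $\fm$ is the
homogeneous maximal ideal of $R$. We write $|\cdot|$ for the dimension of a
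vector space and for the cardinality of a set of basis elements, and we
abbreviate $\epsilon(H_I)$ to $\epsilon(I)$. Statements of~\cite{CK} are
numbered as in its arXiv version.

\section{Generalities}\label{sec:gen}

Throughout this section, $\epsilon$ is an embedding of $\cH_R$. For a
subspace $W\subseteq R_k$, put
\[
\overline W=\epsilon(W+\fm^{k+1})_k .
\]
The Hilbert function of the ideal $W+\fm^{k+1}$ depends only on $k$ and
$|W|$, and increases with $|W|$. Hence the spaces $\overline W$ form a
complete flag in $R_k$, and $\overline W$ is its member of dimension $|W|$.
We call them \emph{flag spaces}.

\begin{lemma}\label{lem:flags}
For every subspace $W\subseteq R_k$ we have
$R_1\overline W\subseteq\overline{R_1W}$. If $W$ is a flag space, then so is
$R_1W$.
\end{lemma}

\begin{proof}
The ideal $P=W+R_1W+\fm^{k+2}$ lies between $R_1W+\fm^{k+2}$ and
$W+\fm^{k+1}$. Applying $\epsilon$ and comparing dimensions, we get
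$\epsilon(P)_{k+1}=\overline{R_1W}$ and $\epsilon(P)_k=\overline W$. The
inclusion follows because $\epsilon(P)$ is an ideal. If $W=\overline W$, its
two sides have the same dimension, so they are equal.
\end{proof}

Fix a homogeneous basis $\cB$ of $R$ such that every flag space is spanned by
a subset of $\cB$. For $u\in\cB$, let $K(u)$ be the ideal generated by the
smallest flag space containing $u$. By Lemma~\ref{lem:flags}, every graded
component of $K(u)$ is a flag space.

\begin{defn}\label{def:order}
For distinct $u,v\in\cB$ with $\deg u\le\deg v$, set $v\prec u$ if
$v\in K(u)$, and $u\prec v$ otherwise.
\end{defn}

This is unambiguous when the degrees are equal, since then exactly one of
$v\in K(u)$ and $u\in K(v)$ holds.

\begin{lemma}\label{lem:order}
The relation $\prec$ is a total order on $\cB$.
\end{lemma}

\begin{proof}
Two distinct elements are related in exactly one way, so it suffices to
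exclude a cycle $u\prec v\prec w\prec u$. We may assume that $u$ has the
least degree of the three. Then $w\in K(u)$ and $v\notin K(u)$. If
$\deg w\le\deg v$, then $v\in K(w)\subseteq K(u)$, a contradiction. So
$k=\deg v<\deg w$. The flag space $K(u)_k$ does not contain $v$, hence lies
in $K(v)_k$. As $K(u)$ is generated in degree at most $k$, it follows that
$w\in K(v)$, which contradicts $v\prec w$.
\end{proof}

\section{Extension rings}\label{sec:ext}

Let $t\in\mathbb N\cup\{\infty\}$ and $S=R[z]/(z^t)$, where $z$ is a variable
of degree one and $(z^\infty)=0$. Thus
$S_d=\bigoplus_{d-t<k\le d}R_kz^{d-k}$, with $R_k=0$ for $k<0$.

\begin{defn}[{\cite[Definition~3.2]{CK}}]
A subspace $W\subseteq S_d$ is \emph{$z$-stable} if
$W=\bigoplus_{d-t<k\le d}W_kz^{d-k}$ for subspaces $W_k\subseteq R_k$ such
that $R_1W_k\subseteq W_{k+1}$ whenever $d-t<k<d$. An ideal of $S$ is
\emph{$z$-stable} if all its graded components are.
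\end{defn}

\begin{thm}[{\cite[Theorem~3.3]{CK}}]\label{thm:main}
If $\cH_R$ admits an embedding and every $H\in\cH_S$ is the Hilbert function
of a $z$-stable ideal, then $\cH_S$ admits an embedding.
\end{thm}

\begin{notation}
With $(\cB,\prec)$ as in Section~\ref{sec:gen}, let
\[
\cB(d)=\{u\in\cB: d-t<\deg u\le d\}.
\]
The products $uz^{d-\deg u}$, for $u\in\cB(d)$, form a basis of $S_d$. For a
$z$-stable $W\subseteq S_d$, let $X(W)=\bigcup_k(\cB\cap\overline{W_k})$;
this is a subset of $\cB(d)$ with $|W|$ elements. For $Y\subseteq\cB$, we
write $Y^{>k}$ and $Y^{\le k}$ for the sets of elements of $Y$ of degree $>k$
and $\le k$.
\end{notation}

\begin{lemma}\label{lem:cross}
Let $W\subseteq S_d$ be $z$-stable, let $X=X(W)$, and let $L$ consist of the
first $|W|$ elements of $\cB(d)$. Then $|L^{>k}|\le|X^{>k}|$ and
$|X^{\le k}|\le|L^{\le k}|$ for all $k$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:flags} gives
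$R_1\overline{W_j}\subseteq\overline{R_1W_j}\subseteq\overline{W_{j+1}}$ for
$d-t<j<d$, so $K(u)\cap\cB(d)\subseteq X$ for every $u\in X$. Hence, if
$u\in X\minus L$ and $v\in L\minus X$, then $v\prec u$ and $v\notin K(u)$,
which forces $\deg v<\deg u$. Consequently $L^{>k}\subseteq X$ or
$X^{\le k}\subseteq L$. So one of the two inequalities holds, and they are
equivalent because $|X|=|L|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $t\ge2$, since otherwise $S$ is $0$ or $R$. Given
$H\in\cH_S$, let $L_d$ consist of the first $H(d)$ elements of $\cB(d)$, and
put
\[
J_d=\operatorname{span}\{uz^{d-\deg u}:u\in L_d\},\qquad J=\bigoplus_d J_d .
\]
The graded space $J$ has Hilbert function $H$ and increases with $H$. We only
have to prove that it is an ideal.

Take a $z$-stable ideal $I$ with $H_I=H$, and put $X_d=X(I_d)$. Let
$C=\cB(d)\cap\cB(d+1)$. This set consists of the elements of $\cB(d)$ of
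degree $>d+1-t$, and also of the elements of $\cB(d+1)$ of degree $\le d$.
For $d+1-t<k\le d$, the inclusion $zI_d\subseteq I_{d+1}$ shows that the
coefficient space of $I_d$ in $R_k$ lies in that of $I_{d+1}$; hence
$X_d\cap C\subseteq X_{d+1}$. Using Lemma~\ref{lem:cross} in degrees $d$ and
$d+1$, we obtain
\begin{equation}\label{eq:count}
|L_d\cap C|\le|X_d\cap C|\le|X_{d+1}\cap C|\le|L_{d+1}\cap C| .
\end{equation}
The two outer sets are initial segments of $(C,\prec)$, so
$L_d\cap C\subseteq L_{d+1}$. Since $z$ annihilates the basis elements of
$S_d$ indexed by $\cB(d)\minus C$, this says that $zJ_d\subseteq J_{d+1}$.

Each $J_d$ is $z$-stable: for $u\in\cB$, the space $R_1u$ lies in $K(u)$,
hence in the span of the basis elements of degree $\deg u+1$ that precede
$u$. Now let $uz^i\in J$, with $u\in\cB$ and $0\le i<t$. If $i>0$, then
$R_1uz^{i-1}\subseteq J$ by stability, and multiplication by $z$ gives
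$R_1uz^i\subseteq J$. If $i=0$, then $uz\in J$, and stability gives
$R_1u\subseteq J$ because $t\ge2$. Thus $J$ is an ideal.
\end{proof}

The proof treats one Hilbert function at a time. It therefore also yields the
following more precise statement, which includes the restriction inequality.

\begin{thm}[{\cite[Theorem~3.10]{CK}, \cite[Theorem~2.1]{CK2}}]
Suppose that $\cH_R$ admits an embedding and that $t\ge2$. On the poset of
Hilbert functions of $z$-stable $S$-ideals, the map $H\mapsto J$ above
preserves order, and $J$ is a $z$-stable ideal with $H_J=H$. If $I$ is
$z$-stable and $H_I=H$, then $H_{J+(z^i)}\le H_{I+(z^i)}$ for $0\le i<t$.
\end{thm}

\begin{proof}
Only the inequality remains. In degree $d$, its two sides exceed $|(z^i)_d|$
by $|L_d^{>d-i}|$ and $|X_d^{>d-i}|$, respectively. Apply
Lemma~\ref{lem:cross}.
\end{proof}

\subsection*{Theorems of Clements--Lindstr\"om type}
For finite $t$, the next result is proved in \cite[Theorem~3.25]{CK} when $R$
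is defined by a monomial ideal containing the $t$th powers of the variables.
The case $t=\infty$ is also in~\cite{CK}; it is the form in which the
extension theorem enters their result on polarization
\cite[Theorem~3.23]{CK}, whose deduction we do not repeat.

\begin{thm}\label{thm:CL}
Suppose that $t=\infty$, or that $R_1$ is spanned by elements $x$ with
$x^t=0$. If $\cH_R$ admits an embedding, then so does $\cH_S$.
\end{thm}

\begin{proof}
Combine Theorem~\ref{thm:main} with Lemma~\ref{lem:stab} below.
\end{proof}

\begin{remark}[{cf.~\cite[Theorem~3.12]{CK}}]
Suppose that $R$ is defined by monomials and that $\epsilon$ is given by
lex-segment ideals. Take for $\cB$ the nonzero monomials. If
$k=\deg u\le\deg v$, then $v\in K(u)$ exactly when the lexicographically
greatest divisor of $v$ of degree $k$ is at least $u$. With $z$ as the least
variable, this means $v\ge_{\mathrm{lex}}uz^{\deg v-k}$. Hence every $J_d$ is
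a lex-segment. Starting from $R=\Bbbk$ and adjoining one variable at a time,
we recover the theorems of Macaulay and of Clements and Lindstr\"om.
\end{remark}

\section{Stabilization}\label{sec:stab}

No embedding is assumed in this section. The lemma below is proved in
\cite[Lemmas~4.1 and~4.2]{CK} by means of distractions, assuming for finite
$t$ that $\Bbbk$ contains a primitive $t$th root of unity. We use instead a
linear form of the classical compression, applied in the order of a bubble
sort. For $t=\infty$ this amounts to an explicit formula for the basic step
in \cite[Lemma~4.1]{CK}. As in \cite[Section~1]{CS} and
\cite[Section~2]{CDS}, we show that an extremal ideal is stable.

\begin{lemma}\label{lem:stab}
Suppose that $t=\infty$, or that $R_1$ is spanned by elements $x$ with
$x^t=0$. Then every $H\in\cH_S$ is the Hilbert function of a $z$-stable
ideal.
\end{lemma}

\begin{proof}
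We may assume that $t\ge2$. Call a sequence $(P_i)_{0\le i<t}$ of $R$-ideals
\emph{admissible} if $P_0\subseteq P_1\subseteq\cdots$ and the $S$-ideal
$\bigoplus P_iz^i$ has Hilbert function $H$. If $H=H_I$, then the ideals
$\{f\in R: fz^i\in I+(z^{i+1})\}$ form such a sequence, as one sees by
filtering $I$ by the $I\cap(z^i)$. Since $R$ is Noetherian, we can choose
$P_0$ maximal among the initial terms of admissible sequences, then $P_1$
maximal among the next terms of those that begin with $P_0$, and so on. The
resulting sequence is admissible even when $t=\infty$, because each degree of
$\bigoplus P_iz^i$ involves finitely many terms. Fix $x\in R_1$, with $x^t=0$
if $t$ is finite. It suffices to prove that $xP_i\subseteq P_{i-1}$ for
$0<i<t$.

For $0<i<t$, let $c_i$ be the following move on arbitrary sequences $(Q_j)$
of $R$-ideals:
\[
(Q_{i-1},\,Q_i)\longmapsto\bigl(Q_{i-1}+xQ_i,\ Q_i\cap(Q_{i-1}:x)\bigr).
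\]
It preserves the Hilbert function of $\bigoplus Q_jz^j$, since multiplication
by $x$ is an isomorphism of degree one from $Q_i/(Q_i\cap(Q_{i-1}:x))$ to
$(Q_{i-1}+xQ_i)/Q_{i-1}$. It does nothing if $xQ_i\subseteq Q_{i-1}$, and
strictly enlarges $Q_{i-1}$ otherwise.

Suppose that some succession of moves, in which each $c_i$ occurs at least
once and finitely often, turns $(P_j)$ into an increasing sequence. Then none
of these moves has any effect. For otherwise, let $i$ be least such that some
occurrence of $c_i$ has an effect. The final sequence is admissible, agrees
with $(P_j)$ before position $i-1$, and is strictly larger in that position,
contrary to our choice. Hence $xP_i\subseteq P_{i-1}$ for all $i$, and it
remains to find such a succession.

If $Q_0\subseteq\dots\subseteq Q_s$, then the \emph{pass} $c_1,\dots,c_s$,
performed in this order, replaces these terms by $Q'_0,\dots,Q'_{s-1},D_s$,
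where
\[
D_0=Q_0,\qquad
D_i=Q_i\cap(D_{i-1}:x)=\bigcap_{j\le i}(Q_j:x^{i-j}),\qquad
Q'_{i-1}=D_{i-1}+xQ_i .
\]
Here $D_{i-1}\subseteq D_i$, so $Q'_0\subseteq\dots\subseteq Q'_{s-1}$; also
$Q'_{i-1}\subseteq Q_i$. For $t=\infty$, the same formulas show that the
infinite pass $c_1,c_2,\dots$ produces an increasing sequence, and we are
done.

For finite $t$, perform the passes of lengths $s=t-1,t-2,\dots,1$ in turn.
Just before the pass of length $s$, the current sequence $(Q_j)$ satisfies
\[
Q_0\subseteq\dots\subseteq Q_s\qquad\text{and}\qquad x^{s+1}Q_s\subseteq Q_0 .
\]
Indeed, this holds at the start because $x^t=0$, and it persists because
\begin{equation}\label{eq:inv}
x^sQ'_{s-1}=x^sD_{s-1}+x^{s+1}Q_s\subseteq Q_0\subseteq Q'_0 .
\end{equation}
The final term in position $s$ is $D_s$. Likewise, the final term in position
$s-1$ is $\bigcap_{j<s}(Q'_j:x^{s-1-j})$. If $f$ belongs to the latter, then
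$x^{s-j}f\in Q'_{j-1}\subseteq Q_j$ for $1\le j\le s$, and $x^sf\in Q_0$
by~\eqref{eq:inv}. So $f\in D_s$, and the final sequence is increasing.
\end{proof}

\end{document}
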